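\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\newcommand{\type}{\operatorname{type}}
\newcommand{\CSF}{{\mathbf X}}
\newcommand{\conn}{{\mathbf K}}
\newcommand{\subt}{{\mathbf S}}

\begin{document}

\title[Subtree polynomials by random edge deletion]{On recovering the subtree polynomial from the chromatic symmetric function by random edge deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a tree. Martin, Morin and Wagner expressed the \emph{connector polynomial} and the \emph{subtree polynomial} of $T$ explicitly in terms of its \emph{chromatic symmetric function}. We give a short proof of both formulas. Delete edges of $T$ at random, and count the edge sets of a given size that survive inside a single component. Computing the mean of this count in two ways gives the first formula, and a second random deletion turns it into the other. As an application, we prove the positivity and integrality conjectures that Martin, Morin and Wagner made about the first formula.
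\end{abstract}

\maketitle

%=================================================================
\section*{Introduction}

Let $T=(V,E)$ be a tree with $n$ vertices. Its \emph{chromatic symmetric function}, due to Stanley \cite{Stanley}, is
\[
\CSF_T=\sum_{\kappa}\prod_{v\in V}x_{\kappa(v)}=\sum_{\lambda\vdash n}c_\lambda(T)\,p_\lambda .
\]
Here $\kappa$ ranges over the maps $V\to\{1,2,\dots\}$ that give adjacent vertices different values, and the second equality defines the coefficients $c_\lambda(T)$ in the power-sum basis. Stanley asked whether $\CSF_T$ determines $T$. One way to approach the question is to find other invariants that can be computed from $\CSF_T$, and we are concerned with two of these.

By a \emph{subtree} we mean a connected subgraph of $T$ with at least one edge, identified with its edge set. For a subtree $S$, let $L(S)$ be its set of \emph{leaf edges}, those having an endpoint of degree~$1$ in $S$. For a nonempty set $A\subseteq E$, let $\overline A$ be the smallest subtree containing $A$, and call $K(A)=\overline A-A$ the \emph{connector} of $A$. The \emph{subtree polynomial}, which goes back to Chaudhary and Gordon \cite{CG}, and the \emph{connector polynomial} \cite{MMW} are
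\[
\subt_T(q,r)=\sum_{\text{subtrees }S}q^{\#S}r^{\#L(S)},
\qquad
\conn_T(x,y)=\sum_{\emptyset\ne A\subseteq E}x^{\#A}y^{\#K(A)}.
\]
For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $n$, put
\begin{align}
\psi(\lambda,a,b)&=(-1)^{a+b}\binom{\ell-1}{\ell-n+a+b}\sum_{k=1}^{\ell}\binom{\lambda_k-1}{a},\label{psi}\\
\phi(\lambda,i,j)&=(-1)^{i+j}\binom{\ell-1}{\ell-n+i}\sum_{d=1}^{j}(-1)^d\binom{i-d}{j-d}\sum_{k=1}^{\ell}\binom{\lambda_k-1}{d}.\label{phi}
\end{align}
Our purpose is to give a simple proof of the following theorem of Martin, Morin and Wagner \cite[Theorem~1]{MMW}.

\begin{thm}\label{main}
Every tree $T$ with $n\ge1$ vertices satisfies
\begin{equation}\label{conn}
\conn_T(x,y)=\sum_{a>0}\sum_{b\ge0}x^ay^b\sum_{\lambda\vdash n}\psi(\lambda,a,b)\,c_\lambda(T)
\end{equation}
and
\begin{equation}\label{subt}
\subt_T(q,r)=\sum_{i=1}^{n-1}\sum_{j=1}^{i}q^ir^j\sum_{\lambda\vdash n}\phi(\lambda,i,j)\,c_\lambda(T).
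\end{equation}
\end{thm}

The proof in \cite{MMW} detects the connector by inclusion-exclusion. This produces an alternating triple sum over edge sets, which is brought to the form \eqref{conn} by successive changes of summation variables. A further chain of substitutions leads to \eqref{subt}.

A second route passes through the polynomial that counts connected subgraphs by their internal and boundary edges. Wang, Yu and Zhang \cite{WYZ} showed that $\CSF_T$ determines this polynomial. Aliste-Prieto, Martin, Wagner and Zamora \cite{AMWZ} strengthened their result, and Liu and Tang \cite{LT} gave a short Hopf-algebraic proof of the stronger version. One then reaches $\subt_T$ by a bijection and the inversion of binomial matrices \cite{AMWZ}. This route shows that $\subt_T$ depends linearly on $\CSF_T$, but it does not supply the coefficients \eqref{psi} and \eqref{phi}.

Our starting point is that $\psi(\lambda,a,b)\,c_\lambda(T)$ is a coefficient of the product of a probability and a count. If edges of $T$ are deleted at random, the probability is that of obtaining components of orders $\lambda_1,\dots,\lambda_\ell$, and the count is the number of $a$-edge sets inside those components. Formula \eqref{conn} is then an instance of linearity of expectation, with no auxiliary sets to sum over and no cancellation to arrange. The proof is in Section~\ref{proof-section}, and Section~\ref{background-section} proves the one fact about $\CSF_T$ that it needs.

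We keep two elementary observations from \cite{MMW}, and reprove both: the count just mentioned, and the description of the sets $A$ with a given $\overline A$. Random edge deletion is itself a standard device. Reading a sum over subgraphs as an expectation is the idea of the random-cluster model \cite{FK}. In network reliability, the expected number of connected pairs of vertices in a tree is the generating function for its distances (see, e.g., \cite{SAS}), and our argument is the analogue for sets of edges. Burghart \cite{Burghart} relates subtree polynomials of rooted trees to percolation. What we add is the recognition that Theorem~\ref{main} is an identity of this kind.

The product form of $\psi$ is also easy to compute with. In Section~\ref{conjecture-section}, which is not needed for Theorem~\ref{main}, we use it to prove Conjectures~6 and~7 of \cite{MMW}. We are not aware of an earlier proof of these conjectures.

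%=================================================================
\section{Background}\label{background-section}

We write $\ell=\ell(\lambda)$ for the number of parts of a partition $\lambda$. As usual, $p_m=\sum_i x_i^m$ and $p_\lambda=\prod_k p_{\lambda_k}$, and for $m\ge0$ the binomial coefficient $\binom mk$ vanishes unless $0\le k\le m$. Since paths in a tree are unique, $\overline A$ is the union of the paths of $T$ whose first and last edges belong to $A$.

For $F\subseteq E$, let $\type(F)\vdash n$ list the orders of the components of the forest $(V,F)$. If $\type(F)=\lambda$, then these components have $\lambda_1-1,\dots,\lambda_\ell-1$ edges, so $\#F=n-\ell$ and $\#(E-F)=\ell-1$. Stanley's power-sum expansion \cite[Theorem~2.5]{Stanley} says, for trees, that
\begin{equation}\label{stanley}
c_\lambda(T)=(-1)^{n-\ell}\,\#\{F\subseteq E\mid \type(F)=\lambda\}.
\end{equation}
To see this, write $\CSF_T$ as a sum over all maps $\kappa$, weighted by $\prod_{uv\in E}(1-\delta_{\kappa(u),\kappa(v)})$, and expand the product. The term indexed by $F$ is $(-1)^{\#F}$ times the sum over the maps constant on each component of $(V,F)$, and that sum is $p_{\type(F)}$.

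For $0\le t\le1$, a \emph{$t$-random subset} of a finite set is formed by keeping each element independently with probability $t$. It contains a given subset $B$ with probability $t^{\#B}$. Our identities will be between polynomials in $t$, so once they are proved for $0\le t\le 1$ we may compare coefficients.

%=================================================================
\section{Proof of the main theorem}\label{proof-section}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $a\ge1$ and let $F$ be a $t$-random subset of $E$. Let $Z$ be the number of $a$-edge sets that are contained in a single component of $(V,F)$. We compute the mean of $Z$ in two ways.

A given set $A$ is counted by $Z$ exactly when $\overline A\subseteq F$, which has probability $t^{a+\#K(A)}$. On the other hand, by \eqref{stanley}, $F$ has type $\lambda$ with probability $c_\lambda(T)(-t)^{n-\ell}(1-t)^{\ell-1}$, and in that event $Z=\sum_k\binom{\lambda_k-1}{a}$. Therefore
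\begin{equation}\label{mean}
\sum_{\substack{A\subseteq E\\ \#A=a}}t^{a+\#K(A)}
=\sum_{\lambda\vdash n}c_\lambda(T)\,(-t)^{n-\ell}(1-t)^{\ell-1}\sum_{k=1}^{\ell}\binom{\lambda_k-1}{a}.
\end{equation}
The coefficient of $t^{a+b}$ on the left is that of $x^ay^b$ in $\conn_T$. By the binomial theorem, its coefficient on the right is $\sum_\lambda\psi(\lambda,a,b)c_\lambda(T)$. This proves \eqref{conn}.

Now let $A$ be an $r$-random subset of a subtree $S$. Then $A$ is nonempty with $\overline A=S$ if and only if $A\supseteq L(S)$. Indeed, a leaf edge of $S$ can occur in a path of $S$ only at an end, while every edge of $S$ lies on a maximal path of $S$, which begins and ends with leaf edges. Taking probabilities gives
\[
r^{\#L(S)}=\sum_{A:\ \overline A=S}r^{\#A}(1-r)^{\#K(A)}.
\]
Sum this over the subtrees with $i$ edges, and use \eqref{conn} to count the sets $A$ with $\#A=d$ and $\#K(A)=i-d$:
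\[
\sum_{\#S=i}r^{\#L(S)}=\sum_{\lambda\vdash n}c_\lambda(T)\sum_{d=1}^{i}\psi(\lambda,d,i-d)\,r^d(1-r)^{i-d}.
\]
For $1\le j\le i$, the coefficient of $r^j$ in the inner sum is
\[
\sum_{d=1}^{j}(-1)^{j-d}\binom{i-d}{j-d}\psi(\lambda,d,i-d),
\]
which is the expression \eqref{phi} defining $\phi(\lambda,i,j)$. This proves \eqref{subt}.
\end{proof}

For example, the path with four vertices has $\CSF_T=p_{1111}-3p_{211}+p_{22}+2p_{31}-p_4$. For $a=2$, only the last two terms contribute, and the right side of \eqref{mean} is $2t^2(1-t)+3t^3=2t^2+t^3$. This records two pairs of adjacent edges and one pair with a one-edge connector.

Theorem~\ref{main} can also be stated using the Hall inner product. Let $m_i(\lambda)$ be the number of parts of $\lambda$ equal to $i$, and let $z_\lambda=\prod_i i^{m_i(\lambda)}m_i(\lambda)!$, so that $\langle p_\lambda/z_\lambda,\CSF_T\rangle=c_\lambda(T)$. Replacing $c_\lambda(T)$ by $p_\lambda/z_\lambda$ on the right sides of \eqref{conn} and \eqref{subt} yields symmetric functions $\Psi_n(x,y)$ and $\Phi_n(q,r)$, independent of $T$, with
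\[
\conn_T=\langle\Psi_n,\CSF_T\rangle,\qquad \subt_T=\langle\Phi_n,\CSF_T\rangle .
\]

%=================================================================
\section{Positivity and Integrality}\label{conjecture-section}

Let $\xi(\mu,a,b)$ be the coefficient of $x^ay^bh_\mu$ when $\Psi_n$ is expanded in the complete homogeneous basis, and let $\epsilon(\mu)$ be the number of even parts of $\mu$. Martin, Morin and Wagner conjectured that $(-1)^{\epsilon(\mu)}\xi(\mu,a,b)\ge0$ and that $z_\mu\,\xi(\mu,a,b)$ is an integer, and they checked both statements for $n\le20$. The number $M_\mu=\prod_i m_i(\mu)!$ divides $z_\mu$, so both follow from the next theorem.

\begin{thm}\label{positivity}
For all $\mu\vdash n$, $a\ge1$ and $b\ge0$, the number $(-1)^{\epsilon(\mu)}M_\mu\,\xi(\mu,a,b)$ is a nonnegative integer.
\end{thm}

\begin{proof}
Put $f(m)=\binom{m-1}{a}$ for $m\ge1$, and let $v=1/t$. As in \eqref{mean}, $\psi(\lambda,a,b)$ is the coefficient of $t^{a+b}$ in $(-t)^{n-1}(1-v)^{\ell-1}\sum_kf(\lambda_k)$. Let
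\[
H=1+h_1+h_2+\cdots,\qquad Q=\sum_{m\ge1}f(m)\frac{p_m}{m},
\]
and recall that $\log H=\sum_m p_m/m$ \cite[\S I.2]{Macdonald}. Expanding the exponential gives
\[
\exp\Big(\sum_{m\ge1}\big(u+wf(m)\big)\frac{p_m}{m}\Big)
=\sum_\lambda\frac{p_\lambda}{z_\lambda}\prod_k\big(u+wf(\lambda_k)\big).
\]
Differentiate at $w=0$ and set $u=1-v$. We find that $\xi(\mu,a,b)$ is the coefficient of $t^{a+b}h_\mu$ in $(-t)^{n-1}H^{1-v}Q$.

Write $\mu=(\mu_1,\dots,\mu_s)$. For $J\subseteq[s]=\{1,\dots,s\}$, let $\mu_J=\sum_{j\in J}\mu_j$. Regarding the $h_i$ as independent variables, let $\partial_J$ apply $\prod_{j\in J}\partial/\partial h_{\mu_j}$ and then set every $h_i$ to $0$. Thus $\partial_{[s]}$ extracts $M_\mu$ times the coefficient of $h_\mu$. With the notation $v^{(k)}=v(v+1)\cdots(v+k-1)$, we have
\[
\partial_JH^{1-v}=(-1)^{\#J}(v-1)^{(\#J)}.
\]
Also $\partial_\emptyset Q=0$. For $J\ne\emptyset$, the operator $\partial_J$ sees only terms of degree $\mu_J$, so
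\[
\partial_JQ=f(\mu_J)\,\partial_J\log H=(-1)^{\#J-1}(\#J-1)!\,f(\mu_J).
\]
Since $\epsilon(\mu)\equiv n-s\pmod2$, the Leibniz rule shows that $(-1)^{\epsilon(\mu)}M_\mu\,\xi(\mu,a,b)$ is the coefficient of $t^{a+b}$ in $t^{n-1}P(1/t)$, where
\[
P(v)=\sum_{\emptyset\ne J\subseteq[s]}(\#J-1)!\,f(\mu_J)\,(v-1)^{(s-\#J)}.
\]
The coefficients of $P$ are integers, and it remains to show that they are nonnegative.

For $k\ge1$ we have $(v-1)^{(k)}=v^{(k)}-kv^{(k-1)}$, and $k=s-\#J$ is the number of ways to add an element to $J$. Hence $P(v)=\sum_{J\ne\emptyset}\gamma_J\,v^{(s-\#J)}$, where $\gamma_J=f(\mu_J)$ if $\#J=1$, and otherwise
\[
\gamma_J=(\#J-2)!\,\Big((\#J-1)f(\mu_J)-\sum_{j\in J}f(\mu_J-\mu_j)\Big).
\]
The ratio $f(m)/m$ is weakly increasing, because it is $0$ at $m=1$ and equals $\frac{m-1}{am}\binom{m-2}{a-1}$ for $m\ge2$. So, for $\#J\ge2$,
\[
\sum_{j\in J}f(\mu_J-\mu_j)\le\sum_{j\in J}\frac{\mu_J-\mu_j}{\mu_J}\,f(\mu_J)=(\#J-1)f(\mu_J).
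\]
Thus every $\gamma_J$ is nonnegative. Each $v^{(k)}$ has nonnegative coefficients, and therefore so does $P$.
\end{proof}

%=================================================================
\end{document}
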